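\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{question*}{Question}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The precision of the spectral profile on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral profile bound exceeds the $L^{\infty}$ mixing time of a
reversible chain by a factor of at most $(2+o(1))\log\log1/\pi_{*}$.
We show that unweighted Cayley graphs of degree $8$ attain this factor,
constant included. We also construct Cayley graphs of degree $9$ whose
mixing time grows by a factor of order $\log\log|G|$, the largest
possible, when the edge weights are moved within $[1,1+\epsilon]$.
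This answers questions of Kozma and of Hermon.
\end{abstract}

\maketitle

\section{Introduction}

One would like to read the mixing time of a graph off its geometry. For the
$L^{\infty}$ mixing time, the spectral profile bound of Goel, Montenegro and
Tetali \cite{GMT06} comes close. Up to constants it contains both the
isoperimetric bound of \cite{MP05} and the logarithmic Sobolev bound of
\cite{DS96}, and Kozma \cite{K07} proved that it never misses by more than a
$\log\log$ factor. The examples in which it does miss by that much
\cite{K07,H18} are assembled from many pieces of different shapes. This left
room for the hope that the bound is precise on graphs which look the same from
every vertex. We will see that it is as imprecise there as it can be anywhere.

We first fix the notation. Let $G$ be a finite connected graph with at least
two vertices and symmetric edge weights $\omega$. A graph is \emph{unweighted}
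if all its edges have weight $1$. Put
\[
\omega(x)=\sum_{y}\omega(x,y),\qquad K(x,y)=\frac{\omega(x,y)}{\omega(x)},
\qquad\pi(x)=\frac{\omega(x)}{\sum_{y}\omega(y)},
\]
and $\pi_{*}=\min_{x}\pi(x)$. Norms and inner products are taken with respect
to $\pi$, and logarithms are natural. With $\Delta=I-K$, the continuous-time
random walk has transition probabilities $H_{t}=e^{-t\Delta}$, and its
$L^{\infty}$ and $L^{1}$ mixing times are
\begin{align*}
\tau_{\infty}&=\min\Big\{t:\max_{x,y}\Big|\frac{H_{t}(x,y)}{\pi(y)}-1\Big|
\leq\frac12\Big\},\\
\tau_{1}&=\min\Big\{t:\max_{x}\sum_{y}|H_{t}(x,y)-\pi(y)|\leq\frac12\Big\}.
\end{align*}
Clearly $\tau_{1}\leq\tau_{\infty}$. The \emph{spectral profile} is the
function $\Lambda$ given by
\[
\lambda(A)=\inf_{\substack{\supp f\subset A\\ f\geq0,\ f\not\equiv\mathrm{const}}}
\frac{\langle\Delta f,f\rangle}{\|f\|_{2}^{2}-\|f\|_{1}^{2}},\qquad
\Lambda(r)=\inf_{0<\pi(A)\leq r}\lambda(A).
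\]
In particular $\Lambda(r)$ is never smaller than the spectral gap
$\lambda(G)$. The bound of \cite[theorem 1.1]{GMT06} reads
\begin{equation}
\tau_{\infty}\leq\rho:=\int_{4\pi_{*}}^{8}\frac{2\,dr}{r\Lambda(r)}.
\label{eq:gmt}
\end{equation}

\subsection{}

Kozma \cite{K07} showed that\footnote{The letters $C$ and $c$ stand for
positive constants whose values may change between occurrences. They are
absolute unless a dependence is indicated.}
$\rho\leq C\tau_{\infty}\log\log1/\pi_{*}$, and constructed weighted graphs
with $\rho\geq c\tau_{\infty}\log\log|G|$. He asked whether such graphs can be
transitive, and whether they can be unweighted with bounded degrees. Hermon
\cite{H18} answered the second question positively, with graphs that are far
from transitive. To our knowledge the first has remained open.

We satisfy both requirements at once, and find the best constant as well. The
upper bound is obtained by keeping track of the constants in Kozma's argument.

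\begin{thm}\label{thm:upper}
Every finite connected weighted graph satisfies
\[
\rho\leq2\tau_{\infty}\big(\log\log1/\pi_{*}+5\big).
\]
\end{thm}

The new point is that Cayley graphs attain it.

\begin{thm}\label{thm:sharp}
There are unweighted Cayley graphs $G_{k}$ of degree $8$, with
$|G_{k}|\to\infty$, for which
\[
\rho=(2+o(1))\,\tau_{\infty}\log\log|G_{k}|.
\]
\end{thm}

The reason can already be seen in the product of $n$ complete graphs of size
$q\geq n$, an example simple enough that it may have been noticed before. Its
mixing time has order $n\log q$. Fixing $s$ coordinates gives a set of measure
$q^{-s}$ with $\lambda$ of order $s/n$, which contributes about $(n/s)\log q$
to $\rho$. Summing over $s$ produces an extra factor $\log n$. To bound the
degree we replace the product by a wreath product over an expander, so that one
coordinate is accessible at a time. To get the constant $2$ we take the
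coordinates themselves to be wreath products of a Ramanujan graph with a long
cycle. Mixing times of wreath products have been much studied, see
\cite{PR04,KP13,KMP14}.

\subsection{}

Theorem \ref{thm:sharp} does not exclude that some other geometric quantity
determines $\tau_{\infty}$ on Cayley graphs and on the graphs resembling them.
A geometric quantity should change only by a bounded factor when the weights do.
For graphs of bounded degree it should also be stable under rough isometries,
such as replacing the edges by paths of bounded length. The quantity $\rho$ has
both properties. By (\ref{eq:gmt}) and theorem \ref{thm:upper}, these
operations can therefore multiply $\tau_{\infty}$ by at most a constant times
$\log\log|G|$, as noted in \cite{K07}.

It was conjectured in \cite{K07} that $\tau_{\infty}$ itself is stable. Ding
and Peres \cite{DP13} showed that $\tau_{1}$ is not, and Hermon \cite{H18}
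then disproved the conjecture. Symmetry changes the picture. If the graphs
before and after the operation are \emph{both} transitive, then
$\tau_{\infty}$ is stable, because it is then determined by the eigenvalues
\cite{H18,HK}. Hermon \cite[\S1.2]{H18} asked whether it suffices that the
original graph be transitive. For $\tau_{1}$, Hermon and Kozma \cite{HK}
found pairs of Cayley graphs of unbounded degree whose mixing times differ by a
factor $\log\log\log|G|$. These examples leave $\tau_{\infty}$ stable.

We answer Hermon's question negatively, with bounded degrees, an arbitrarily
small perturbation and the optimal factor.

\begin{thm}\label{thm:perturb}
For every $\epsilon>0$ there are unweighted Cayley graphs $G_{k}$ of degree
$9$, with $|G_{k}|\to\infty$, and weights $\omega_{k}$ on their edges with
values in $[1,1+\epsilon]$, such that
\[
\tau_{\infty}(G_{k},\omega_{k})\geq\tau_{1}(G_{k},\omega_{k})\geq
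c(\epsilon)\,\tau_{\infty}(G_{k})\log\log|G_{k}|.
\]
The same holds with $(G_{k},\omega_{k})$ replaced by an unweighted graph
$G_{k}'$, obtained from $G_{k}$ by replacing each edge with a path of length at
most $C(\epsilon)$.
\end{thm}

Thus Kozma's conjecture fails even when one of the two graphs is a Cayley graph.
Letting $\epsilon$ decrease slowly, we also see that weights $1+o(1)$ can change
the order of both mixing times of a Cayley graph of bounded degree.

The graphs are again wreath products. Without the perturbation, all coordinates
drift away from their starting points and mix at about the same time. The
weights let a bounded number of coordinates, on their way out, hold one other
coordinate in place. When they have run their course, a fixed fraction of all
coordinates has barely moved. The procedure is repeated among these, for a
number of rounds of order $\log\log|G|$. Leading the walk through that many
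scales in succession is also the strategy of \cite{H18,HK}. There it is done by
changing the harmonic measure of a tree. Our mechanism is instead a ratchet of
the kind studied in physics (see \cite{R02}), and we analyze it by the classical
method of perturbed test functions \cite{PSV77}.

Our perturbation destroys the transitivity, as it must for $\tau_{\infty}$. We
were not able to settle the following.

\begin{question*}
Is $\tau_{1}$ stable under rough isometries between two Cayley graphs of bounded
degree?
\end{question*}

\section{Proofs}

\begin{proof}[Proof of theorem \ref{thm:upper}]
Write $\tau=\tau_{\infty}$. Let $f\geq0$ be non-zero and supported on a set of
measure at most $r$. By Jensen's inequality for the spectral measure of $f$,
the definition of $\tau$ and Cauchy--Schwarz,
\[
\|f\|_{2}^{2}\exp\Big(-\tau\frac{\langle\Delta f,f\rangle}{\|f\|_{2}^{2}}\Big)
\leq\langle H_{\tau}f,f\rangle\leq\tfrac32\|f\|_{1}^{2}\leq\tfrac32r\|f\|_{2}^{2}.
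\]
Hence $\tau\Lambda(r)\geq\log\frac{2}{3r}$ (compare \cite[lemma 3.1]{GMT06}).
Next, an eigenfunction $\varphi$ for the spectral gap has mean zero, so
$e^{-\tau\lambda(G)}\|\varphi\|_{\infty}=\|H_{\tau}\varphi\|_{\infty}
\leq\frac12\|\varphi\|_{\infty}$. Hence $\tau\Lambda(r)\geq\log2$ for all $r$.

By the first estimate, the range $r\leq\frac13$ contributes to $\rho$ at most
$2\tau(\log\log1/\pi_{*}-\log\log2)$. This is also true if the range is empty,
since $\pi_{*}\leq\frac12$. By the second, the range $r\geq\frac13$ contributes
at most $2\tau\log24/\log2$. Finally, $\log24/\log2-\log\log2<5$.
\end{proof}

The two constructions share some ingredients. For an unweighted graph $G$ which
is regular of degree $d$, write $D_{G}=d\Delta$ and
$Z_{G}(t)=\tr e^{-tD_{G}}-1$. The kernel $H_{t}(x,y)/\pi(y)-1$ is positive
semidefinite, and on a Cayley graph it is constant on the diagonal. So for
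Cayley graphs
\begin{equation}
\tau_{\infty}=d\cdot\min\{t:Z_{G}(t)\leq\tfrac12\}.\label{eq:trace}
\end{equation}

We use the following result of Morgenstern \cite[\S5]{M94}. For every large even
$l$, the group $\mathrm{PSL}_{2}(\mathbb{F}_{2^{l}})$, of order $2^{3l}-2^{l}$,
is generated by three involutions whose Cayley graph $Q$ has girth at least
$\frac23\log_{2}|Q|$ and is Ramanujan. In particular all non-zero eigenvalues of
$D_{Q}$ are at least
\[
\gamma:=3-2\sqrt2.
\]
We call these \emph{Morgenstern graphs}. The ratio of the sizes of two
consecutive ones is bounded.

Let $L$ and $Q$ be connected Cayley graphs and let $n=|Q|$. The wreath product
$L\wr Q$ is the Cayley graph whose vertices are the pairs
$(x,i)\in L^{Q}\times Q$. We call $x_{j}$ the \emph{lamp} at $j$. An edge either
moves $i$ to a neighbor in $Q$, or moves $x_{i}$ to a neighbor in $L$. The
degree is the sum of the two degrees. Consider a function of the form
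\begin{equation}
F(x,i)=\varphi(i)\prod_{j\in Q}\psi_{j}(x_{j}),\qquad\text{and put}\quad
V(j)=\frac{\langle D_{L}\psi_{j},\psi_{j}\rangle}{\|\psi_{j}\|_{2}^{2}}.
\label{eq:product}
\end{equation}
The Rayleigh quotient of $F$ for $D_{L\wr Q}$ equals that of $\varphi$ for
$D_{Q}+V$. If the $\psi_{j}$ are eigenfunctions, then $D_{L\wr Q}$ acts on $F$
by applying $D_{Q}+V$ to $\varphi$. Hence the spectrum of $D_{L\wr Q}$ is the
union of the spectra of $D_{Q}+V$, where $V$ runs over the $|L|^{n}$ ways to
assign an eigenvalue of $D_{L}$ to every $j\in Q$, counted with multiplicity.
Decompositions of this type are standard for lamplighter walks; compare
\cite{LNW08}.

\begin{lem}\label{lem:mix}
Let $Q$ be a Morgenstern graph of size $n$. Let $\ell_{2},\dotsc,\ell_{|L|}$ be
the non-zero eigenvalues of $D_{L}$, where $|L|\geq2$, and let $d$ be the degree
of $L\wr Q$. If $0<\theta\leq\gamma/2$ and
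$\sum_{k\geq2}e^{-t\min(\ell_{k},\theta)}\leq n^{-3}$, then
\[
\tau_{\infty}(L\wr Q)\leq\frac{dnt}{1-\theta/\gamma}.
\]
\end{lem}

\begin{proof}
Let first $0\leq V\leq\theta$, with mean $\bar V$. Write a function on $Q$ as
$\varphi=a+\psi$, with $a$ constant and $\psi$ of mean zero. Minimizing a
quadratic in $\psi$ gives, pointwise,
\[
V(a+\psi)^{2}+(\gamma-\theta)\psi^{2}\geq
\frac{V(\gamma-\theta)}{V+\gamma-\theta}a^{2}\geq(1-\theta/\gamma)Va^{2}.
\]
Since $\langle D_{Q}\varphi,\varphi\rangle\geq\gamma\|\psi\|_{2}^{2}$, we get
\[
\langle(D_{Q}+V)\varphi,\varphi\rangle\geq(1-\theta/\gamma)\bar Va^{2}
+\theta\|\psi\|_{2}^{2}\geq(1-\theta/\gamma)\bar V\|\varphi\|_{2}^{2}.
\]
So for any $V\geq0$, all $n$ eigenvalues of $D_{Q}+V$ are at least
$(1-\theta/\gamma)\frac1n\sum_{j}\min(V(j),\theta)$. Put
$t'=nt/(1-\theta/\gamma)$. Treating $V\equiv0$ separately, and noting that
$e^{-\gamma t'}\leq e^{-\theta t}\leq n^{-3}$, we find
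\[
Z_{L\wr Q}(t')\leq ne^{-\gamma t'}+n\big((1+n^{-3})^{n}-1\big)
\leq n^{-2}+2n^{-1}\leq\tfrac12.
\]
Now use (\ref{eq:trace}).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sharp}]
Fix a large $N$. Let $L_{0}$ be a Morgenstern graph and $h=\log|L_{0}|$. Let $Q$
be the largest Morgenstern graph of size $n\leq e^{\sqrt h}$. With $\Z_{N}$
denoting the cycle, put
\[
L=L_{0}\wr\Z_{N},\qquad G=L\wr Q.
\]
The degree of $G$ is $3+2+3=8$. The notation $o(1)$ will refer to $h\to\infty$
with $N$ fixed. We have $|L|=Ne^{Nh}$ and $|G|=n|L|^{n}$, so
\begin{equation}
\log\log|G|=(1+o(1))\log n.\label{eq:size}
\end{equation}
For a non-empty $S\subset\Z_{N}$ let $\mu(S)>0$ be the smallest eigenvalue of
$D_{\Z_{N}}+\gamma\one_{S}$. Let
\[
\kappa=\max_{S\neq\emptyset}\frac{|S|}{\mu(S)},
\]
and let $S_{0}$ attain the maximum. We will not need the value of $\kappa$. The
test function $\sin(\pi z/N)$, $0\leq z<N$, gives
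$\mu(\{0\})\leq\pi^{2}/N^{2}$, so $\kappa\geq N^{2}/10$.

We start with the mixing time. Take $t=(1+1/N)\kappa h$ and $\theta=20/N$. In
the description of the spectrum of $L$, a potential $V$ with support
$S\neq\emptyset$ satisfies $V\geq\gamma\one_{S}$. Its $N$ eigenvalues are
therefore at least $|S|/\kappa$. There are at most $e^{h|S|}$ such potentials, so
\[
Z_{L}(t)\leq Z_{\Z_{N}}(t)+N\sum_{S\neq\emptyset}e^{h|S|-t|S|/\kappa}
\leq Z_{\Z_{N}}(t)+N2^{N}e^{-h/N}.
\]
Also $|L|e^{-t\theta}\leq Ne^{-Nh}$. The sum in lemma \ref{lem:mix} is at most
$Z_{L}(t)+|L|e^{-t\theta}$, which is exponentially small in $h$, while
$n^{-3}\geq e^{-3\sqrt h}$. So for large $h$ the lemma gives
\begin{equation}
\tau_{\infty}(G)\leq8(1+C/N)\,n\kappa h.\label{eq:tauG}
\end{equation}

We turn to the spectral profile. The bottom of the spectrum of $D$ on the
infinite tree of degree $3$ is exactly $\gamma$ \cite{Ke59}, and $L_{0}$ has
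girth at least $ch$. Hence there is a function $\psi_{0}\geq0$ on $L_{0}$,
supported in a ball of radius $\sqrt h$, with Rayleigh quotient $\gamma+o(1)$.
Its support has $e^{o(h)}$ elements. Let $\varphi\geq0$ be an eigenfunction for
$\mu(S_{0})$, and define a function on $L$ by
\[
\psi(y,z)=\varphi(z)\prod_{j\in S_{0}}\psi_{0}(y_{j}).
\]
By (\ref{eq:product}) its Rayleigh quotient for $D_{L}$ is
$\nu=\mu(S_{0})+o(1)$. Its support has measure $e^{-\eta}$ with
$\eta\geq(1-o(1))|S_{0}|h$. Thus
\[
\eta/\nu\geq(1-o(1))\kappa h.
\]
Now let $S\subset Q$ have $s\geq1$ elements, and put
$F(x,i)=\prod_{j\in S}\psi(x_{j})$. Its support has measure $e^{-s\eta}$, so
$\|F\|_{1}^{2}\leq e^{-\eta}\|F\|_{2}^{2}$. By (\ref{eq:product}) again, its
Rayleigh quotient for $\Delta=D_{G}/8$ is $\nu s/8n$. Therefore
\[
\Lambda(r)\leq\frac{\nu s}{8n(1-e^{-\eta})}\qquad\text{for }r\geq e^{-s\eta}.
\]
The intervals $[e^{-s\eta},e^{-(s-1)\eta}]$, $1\leq s\leq n$, lie in the range
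of integration of (\ref{eq:gmt}), because
$e^{-n\eta}\geq|L|^{-n}=n\pi_{*}$. Summing their contributions,
\[
\rho\geq\sum_{s=1}^{n}\frac{16n(1-e^{-\eta})\eta}{\nu s}
\geq(16-o(1))\,n\kappa h\log n.
\]
With (\ref{eq:size}) and (\ref{eq:tauG}) this shows that
$\rho\geq(2-C/N)\tau_{\infty}\log\log|G|$ once $h$ is large enough in terms of
$N$. Let $N\to\infty$, choosing such an $h$ for every $N$. The opposite
inequality is theorem \ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:perturb}]
We fix a small $\delta\leq\epsilon/10$ and then a large odd $N\geq1/\delta$. The
remaining conditions on them appear in step 3. Put
\[
M=N^{5},\qquad J=N^{6}.
\]
Constants which depend on these choices are denoted by $C_{N}$ and $c_{N}$. Let
$Q$ be a Morgenstern graph whose size $n$ is sufficiently large in terms of $N$,
and put
\[
h=n^{5},\qquad R=100h.
\]

\medskip\noindent\emph{Step 1. The graph.}
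Let $L_{0}$ be the smallest Morgenstern graph with $|L_{0}|>2^{3R}$. Its girth
exceeds $2R$, and $\log|L_{0}|\leq Ch$. Call its generators
$a_{1},a_{2},a_{3}$. Let $T$ be the tree consisting of three paths of length
$(N-1)/2$ issuing from a common center, with tips $e_{1},e_{2},e_{3}$. Define a
graph $X$ on $L_{0}\times T$ by taking a copy of $T$ for every $y\in L_{0}$ and
joining $(y,e_{k})$ to $(ya_{k},e_{k})$. Thus $X$ is $L_{0}$ with every edge
replaced by a path of length $N$. Fix a vertex $o\in X$ of degree $3$.

Color the edges of $T$ properly with the colors $1,2,3$. Let $p_{k}$ be the
permutation of $X$ that exchanges the ends of every edge of color $k$, in all
copies of $T$. Let $q_{k}$ be the permutation that exchanges $(y,e_{k})$ with
$(ya_{k},e_{k})$ for every $y$. Both fix all other vertices. Every edge of $X$
is flipped by exactly one of these six involutions. Let $L$ be the group they
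generate, acting transitively on $X$ from the right, and also its Cayley graph.
Our graph is
\[
G=L\wr Q,
\]
of degree $6+3=9$.

The group $P$ generated by the $p_{k}$ permutes $T$ transitively and has order
at most $C_{N}$. The conjugates of $q_{k}$ by $P$ are the maps that multiply by
$a_{k}$ in a single fiber $L_{0}\times\{\zeta\}$, $\zeta\in T$. Hence
$L=L_{0}^{T}\rtimes P$ and $\log|L|\leq C_{N}h$.

We claim that the spectral gap of $D_{L}$ is at least $c_{N}$. Let $\varphi$ be
a function on $L$ of mean zero, and let $\bar\varphi$ be its average over the
cosets of $L_{0}^{T}$. A product of copies of $L_{0}$ has gap at least $\gamma$,
so
\[
\|\varphi-\bar\varphi\|_{2}^{2}\leq\gamma^{-1}\sum_{g}
\|\varphi(\cdot\,g)-\varphi\|_{2}^{2},
\]
where $g$ runs over the $3|T|$ conjugates just described. Since $L_{0}^{T}$ is
normal, averaging commutes with right translations, and
$\sum_{g\in P}\bar\varphi(\cdot\,g)=0$. This gives
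$\|\bar\varphi\|_{2}\leq\max_{g\in P}\|\varphi(\cdot\,g)-\varphi\|_{2}$. Every
$g$ in these two estimates is a word of length at most $C_{N}$ in the
generators. The triangle inequality then yields
$\|\varphi\|_{2}^{2}\leq C_{N}\langle D_{L}\varphi,\varphi\rangle$, as claimed.

Apply lemma \ref{lem:mix} with $\theta=\min(c_{N},\gamma/2)$ and
$t=\theta^{-1}\log(n^{3}|L|)$. Recalling that $|G|=n|L|^{n}$, we get
\begin{equation}
\tau_{\infty}(G)\leq C_{N}nh,\qquad\log\log|G|\leq C\log n.\label{eq:before}
\end{equation}

\medskip\noindent\emph{Step 2. The weights.}
The \emph{depth} $|y|$ of $y\in L$ is the distance in $X$ from $o$ to $oy$. A
generator changes the depth by at most $1$. Suppose $|y|=l<R$. If $l=0$, three
generators increase the depth. If $l>0$, exactly one decreases it, and the number
that increase it is two if $N\mid l$ and one otherwise.

Define functions $f$ and $b$ on $\{0,1,2,\dotsc\}$ by $f(0)=b(0)=0$ and by their
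increments $f'(l)=f(l+1)-f(l)$ and $b'(l)=b(l+1)-b(l)$:
\begin{gather*}
f'(l)=1+\frac{2\,(l\bmod N)}{N-1},\\
b'(0)=\tfrac13,\qquad
b'(l)=\begin{cases}b'(l-1)+1&N\nmid l\\
\frac12(b'(l-1)+1)&N\mid l,\ l>0.\end{cases}
\end{gather*}
Then $1\leq f'\leq3$. By induction $b'\leq N$ at multiples of $N$, so
$\frac13\leq b'\leq2N$ everywhere. The function $b$ was chosen so that
\begin{equation}
\sum_{g}\big(b(|yg|)-b(|y|)\big)=1\qquad\text{whenever }|y|<R,\label{eq:drift}
\end{equation}
the sum being over the six generators.

Let $m=\lfloor\log n/\log(J+2)\rfloor$. Choose sets
$Q\supset V_{0}\supset\dotsb\supset V_{m}=\{u_{*}\}$ such that, for $k<m$, the
set $V_{k}$ is the disjoint union of
\begin{itemize}
\item the set $V_{k+1}$,
\item a set $W_{k}(u)$ of size $J$ for every $u\in V_{k+1}$, and
\item one more point $z_{k}$, called the $k$-th \emph{clock}.
\end{itemize}
There is room for this, since $|V_{k}|\leq(J+2)|V_{k+1}|$. Say that $z_{k}$ has
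\emph{expired} in the configuration $x\in L^{Q}$ if $b(|x_{z_{k}}|)\geq h$. The
\emph{stage} of $x$ is the smallest $k$ for which $z_{k}$ has not expired, or
$m$ if there is none. During stage $k$ the lamps of $W_{k}(u)$ will hold the lamp
at $u$ in place. For $k<m$ and $u\in V_{k+1}$ put
\[
\Phi_{k,u}(x)=\frac1M\sum_{w\in W_{k}(u)}b(|x_{w}|),\qquad
\sigma_{k,u}(x)=(-1)^{|x_{u}|}\cos\Phi_{k,u}(x).
\]
Consider an edge of $G$ between $(x,j)$ and $(x',j)$, where
$|x'_{j}|=|x_{j}|+1$, and suppose $x$ has stage $k<m$. Give it the preliminary
weight
\[
\tilde\omega=\begin{cases}
1-\delta\sigma_{k,u}(x)/f'(|x_{u}|)&\text{if }j=u\in V_{k+1},\\
1/(1+\delta\sigma_{k,u}(x))&\text{if }j\in W_{k}(u),\ u\in V_{k+1}.
\end{cases}
\]
All edges not covered by these two cases get $\tilde\omega=1$. Finally, round:
\[
\omega=M/\lceil M/\tilde\omega\rceil=\tilde\omega+O(1/M).
\]
All the weights lie in $[\frac12,2]$, and the ratio of any two is at most
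$1+10\delta$. Multiplying them by a constant, which does not affect the walk,
would bring them into $[1,1+\epsilon]$.

Two consequences of the definitions will be used. First, if $x$ has stage $k<m$,
then changing a lamp in $V_{k}\setminus\{z_{k}\}$ does not change the stage.
Second, if $x$ has stage at least $k$, then changing the lamp at $z_{k}$ keeps
the stage at least $k$, so all edges at $(x,z_{k})$ have weight $1$.

It is convenient to study the walk $\xi_{t}$ that crosses each edge $e$ at rate
$\omega(e)$. Its generator is
\[
\cL F(x,i)=-\big(D_{Q}F(x,\cdot)\big)(i)+\big(\cL_{i}F(\cdot,i)\big)(x),
\]
where $\cL_{j}$ acts on functions of $x$ by changing the lamp at $j$, with the
weights of the edges at $(x,j)$ as rates. We will repeatedly solve Poisson
equations on $Q$. If $\sum_{i}a(i)=0$, there is a function $v$ with
\begin{equation}
D_{Q}v=a,\qquad\sum_{i}v(i)=0,\qquad
\sum_{i}v(i)^{2}\leq\gamma^{-2}\sum_{i}a(i)^{2}.\label{eq:poisson}
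\end{equation}

\medskip\noindent\emph{Step 3. The ratchet.}
The lamps of $W_{k}(u)$ turn the phase $\Phi_{k,u}$ quickly, but they do so more
slowly while $\sigma_{k,u}>0$. This is exactly when the lamp at $u$ prefers to
move towards depth $0$. The resulting bias beats the outward drift of that lamp,
which is only of order $1/N$. Here is the precise statement.

\medskip\noindent\textbf{Claim.} \emph{Let $\delta$ be sufficiently small and $N$
sufficiently large in terms of $\delta$. For every $k<m$ and $u\in V_{k+1}$ there
is a function $Y_{k,u}$ on $G$ with $|Y_{k,u}(x,i)-f(|x_{u}|)|\leq C$
everywhere, such that $\cL Y_{k,u}(x,i)\leq0$ whenever $x$ has stage $k$,
$|x_{u}|>0$, and all lamps in $V_{k}$ have depth less than $R$.}

\medskip
We drop the indices $k,u$, write $W=W_{k}(u)$, and abbreviate $f(|x_{u}|)$ to
$f$. All constants in this step, including those in $O(\cdot)$, are absolute.
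Let $v$ solve (\ref{eq:poisson}) for $a=\one_{\{u\}}-\frac1J\one_{W}$. Then
\[
|v|\leq C,\qquad\sum_{w\in W}|v(w)|\leq C\sqrt J.
\]
Since $D_{Q}v\leq0$ away from $u$, the maximum of $v$ is attained at $u$, so
$v(u)\geq0$. Hence
\[
\alpha:=\frac{2\delta}{1+4v(u)}\quad\text{satisfies}\quad
c\delta\leq\alpha\leq2\delta.
\]
Put
\[
\chi=\Big(1-\frac{\delta^{2}}2\Big)(-1)^{|x_{u}|}\sin\Phi
+\frac\delta4\sin2\Phi.
\]
This function and its first two derivatives in $\Phi$ are bounded, and
\begin{equation}
\partial_{\Phi}\chi=(1+\delta\sigma)(\sigma-\delta/2).\label{eq:chi}
\end{equation}
Our first approximation to $Y$ is
\[
Y_{0}(x,i)=f-\alpha v(i)\sigma+\alpha\frac MJ\chi.
\]
Let $x$ be as in the claim. We compute $\cL Y_{0}(x,i)$ in three cases.

\emph{The case $i=u$.} Since $D_{Q}v(u)=1$ and $M/J=1/N$,
\[
\cL Y_{0}=\cL_{u}f+\alpha\sigma-\alpha v(u)\cL_{u}\sigma+O(1/N).
\]
Let $l=|x_{u}|$. Every change of $l$ reverses the sign of $\sigma$. So, up to
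$O(1/M)$, the edges leading to depth $l+1$ have weight $1-\delta\sigma/f'(l)$,
and the edge leading to depth $l-1$ has weight $1+\delta\sigma/f'(l-1)$. If
$N\nmid l$ there is one edge of each kind, and $f'(l)-f'(l-1)=O(1/N)$. Hence
\[
\cL_{u}f=-2\delta\sigma+O(1/N),\qquad\cL_{u}\sigma=-4\sigma+O(1/N).
\]
By the choice of $\alpha$ the multiples of $\sigma$ cancel, and
$\cL Y_{0}=O(1/N)$. If $N\mid l$ there are two edges leading to depth $l+1$,
while $f'(l)=1$ and $f'(l-1)=3$. Then $\cL Y_{0}=-1+O(\delta)+O(1/N)$. Thus for
small $\delta$ we have in both situations
\begin{equation}
\cL Y_{0}(x,u)\leq C/N.\label{eq:atu}
\end{equation}

\emph{The case $i=w\in W$.} A move of the lamp at $w$ changes $\Phi$, and hence
$\sigma$, by $O(N/M)$. So $\cL_{w}\sigma=O(N/M)$, and every edge at $(x,w)$ which
changes $|x_{w}|$ has weight $(1+\delta\sigma(x))^{-1}+O(N/M)$. Taylor's formula,
(\ref{eq:drift}) and (\ref{eq:chi}) give
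\[
\cL_{w}\chi=\frac{\partial_{\Phi}\chi}{M(1+\delta\sigma)}
+O\Big(\frac{N^{2}}{M^{2}}\Big)
=\frac{\sigma-\delta/2}M+O\Big(\frac{N^{2}}{M^{2}}\Big).
\]
Since $D_{Q}v(w)=-1/J$, the multiples of $\sigma$ cancel again:
\begin{align}
\cL Y_{0}(x,w)&=-\frac{\alpha\sigma}J-\alpha v(w)\cL_{w}\sigma
+\alpha\frac MJ\cL_{w}\chi\nonumber\\
&\leq-\frac{\alpha\delta}{2J}+C\Big(\frac{N|v(w)|}M+\frac{N^{2}}{MJ}\Big).
\label{eq:atw}
\end{align}

\emph{The case $i\notin W\cup\{u\}$.} Here $D_{Q}v(i)=0$ and $Y_{0}$ does not
depend on $x_{i}$, so $\cL Y_{0}(x,i)=0$.

Let $a(u)$ and $a(w)$, $w\in W$, be the right-hand sides of (\ref{eq:atu}) and
(\ref{eq:atw}), and let $a=0$ elsewhere. This function does not depend on $x$,
and $\sum_{i}a(i)^{2}\leq C$. Moreover
\[
\sum_{i}a(i)\leq-\frac{\alpha\delta}2
+C\Big(\frac1N+\frac{N\sqrt J}M+\frac{N^{2}}M\Big)
\leq-c\delta^{2}+\frac CN.
\]
For large $N$ the mean $\bar a$ of $a$ is therefore negative. By
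(\ref{eq:poisson}) there is a function $v_{1}$ on $Q$ with
$D_{Q}v_{1}=a-\bar a$ and $|v_{1}|\leq C$. Then $Y=Y_{0}+v_{1}(i)$ satisfies
$\cL Y\leq\bar a<0$ at the points in question. This proves the claim.

\medskip\noindent\emph{Step 4. Running through the stages.}
Start $\xi_{t}=(x(t),i(t))$ with all lamps equal to the identity. We show that,
with probability tending to $1$ as $n\to\infty$,
\begin{equation}
|x_{u_{*}}(t)|\leq h\qquad\text{for all }t\leq mnh/2.\label{eq:held}
\end{equation}
Let $g_{j}$ solve (\ref{eq:poisson}) for $a=\one_{\{j\}}-\frac1n$, so that
$|g_{j}|\leq C$. Define
\[
U_{j}(x,i)=f(|x_{j}|)+40g_{j}(i),\qquad
B_{k}(x,i)=b(|x_{z_{k}}|)+g_{z_{k}}(i).
\]
There are six generators, the weights are at most $2$, and $f'\leq3$. Hence
$\cL U_{j}\leq40/n$ everywhere. By (\ref{eq:drift}), $\cL B_{k}=1/n$ whenever the
stage is at least $k$ and $|x_{z_{k}}|<R$.

Let $F$ be any of the functions $U_{j}$, $B_{k}$, $Y_{k,u}$. There are at most
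$3n$ of them, and each changes by at most $C_{N}$ along an edge. So the martingale
\[
F(\xi_{t})-F(\xi_{0})-\int_{0}^{t}\cL F(\xi_{s})\,ds
\]
has second moment at most $C_{N}t$. Put $E=n^{4}$ and $t^{*}=2mnh$. By Doob's
inequality, all these martingales stay in $[-E,E]$ up to time $t^{*}$, except
with probability at most $C_{N}nt^{*}/E^{2}\leq C_{N}m/n=o(1)$. Assume from now
on that they do. The rest of this step is deterministic.

Write $F_{j}(t)=f(|x_{j}(t)|)$ and $\beta_{k}(t)=b(|x_{z_{k}}(t)|)$. For
$0\leq s\leq t\leq t^{*}$ we have the following.
\begin{enumerate}
\item[(A)] $F_{j}(t)\leq F_{j}(s)+40(t-s)/n+3E$ for every $j$.
\item[(B)] If throughout $[s,t)$ the stage is at least $k$ and $|x_{z_{k}}|<R$,
then $|\beta_{k}(t)-\beta_{k}(s)-(t-s)/n|\leq3E$.
\item[(C)] If throughout $[s,t)$ the stage is $k$ and all lamps in $V_{k}$ have
depth less than $R$, then $F_{u}(t)\leq F_{u}(s)+4E$ for all $u\in V_{k+1}$.
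\end{enumerate}
Indeed, (A) and (B) follow from the properties of $U_{j}$ and $B_{k}$. For (C),
apply the claim on $[s,t)$ if $|x_{u}|$ does not vanish there. Otherwise apply
it from the supremum of the times in $[s,t)$ at which $|x_{u}|=0$; at that moment
$F_{u}\leq1$.

We now construct, by induction on $k\leq m$, times $t_{k}\in[knh/2,2knh]$ such
that
\begin{enumerate}
\item[(i)] $F_{u}\leq400kE$ throughout $[0,t_{k}]$, for every $u\in V_{k}$;
\item[(ii)] the clocks $z_{0},\dotsc,z_{k-1}$ are expired throughout
$[t_{k},t^{*}]$.
\end{enumerate}
Take $t_{0}=0$, and suppose $t_{k}$ has been found for some $k<m$. By (i),
\[
\beta_{k}(t_{k})\leq2NF_{z_{k}}(t_{k})\leq800NmE\leq h/4.
\]
Put
\[
t'=t_{k}+n(h-\beta_{k}(t_{k})),\qquad t_{k+1}=t'+4nE.
\]
Then $nh/2\leq t_{k+1}-t_{k}\leq2nh$. By (i) and (A), during $[t_{k},t_{k+1}]$
all lamps in $V_{k}$ have depth at most $400mE+80h+3E<R$. By (ii) the stage is at
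least $k$ from time $t_{k}$ on. So (B) shows that $\beta_{k}<h$ throughout
$[t_{k},t'-4nE]$, and the stage there is exactly $k$. Let $u\in V_{k+1}$. By (C),
$F_{u}$ rises by at most $4E$ during this interval. By (A), it rises by at most
$323E$ during the remaining time $8nE$. This proves (i) for $k+1$.

For (ii), let $t\in[t_{k+1},t^{*}]$. If $|x_{z_{k}}|<R$ throughout $[t_{k},t)$,
then (B) gives $\beta_{k}(t)\geq h+E$. Otherwise let $s$ be the supremum of the
times in $[t_{k},t)$ at which $|x_{z_{k}}|\geq R$. The depth at time $s$ is at
least $R-1$, and (B) on $[s,t)$ gives $\beta_{k}(t)\geq(R-1)/3-3E\geq h$. So
$z_{k}$ is expired at time $t$, and the induction is complete.

Since $t_{m}\geq mnh/2$ and $400mE\leq h$, property (i) for $k=m$ implies
(\ref{eq:held}).

\medskip\noindent\emph{Step 5. The mixing times.}
Let $A=\{(x,i):|x_{u_{*}}|\leq h\}$. As $L$ is transitive on $X$, the ratio
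$|A|/|G|$ is the fraction of $X$ lying within distance $h$ of $o$. Thus
$|A|/|G|\leq3\cdot2^{h}/2^{3R}=o(1)$.

The process $\xi$ jumps at rate at least $9/2$, so with probability $1-o(1)$ it
makes at least $mnh$ jumps by time $mnh/2$. Its successive positions form the
discrete-time walk on $(G,\omega)$. By (\ref{eq:held}), that walk spends its
first $mnh$ steps in $A$ with probability $1-o(1)$. A walk jumping at rate $1$
makes fewer than $mnh$ steps by time $mnh/2$, again with probability $1-o(1)$.
Hence $H_{t}(\xi_{0},A)=1-o(1)$ for all $t\leq mnh/2$, while $\pi(A)=o(1)$. By
(\ref{eq:before}) and the definition of $m$,
\[
\tau_{1}(G,\omega)\geq mnh/2\geq c_{N}\,\tau_{\infty}(G)\log\log|G|.
\]

To get $G'$, replace each edge $e$ of $G$ by a path of length $M/\omega(e)$. Our
rounding made this an integer, and it lies between $M/2$ and $2M$. Simple random
walk on $G'$, observed whenever it reaches a vertex of $G$ different from the
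previous one, is the discrete-time walk on $(G,\omega)$. Each such passage takes
at least one step. So with probability $1-o(1)$, up to time $mnh/2$ the walk on
$G'$ stays on paths with an endpoint in $A$. These have stationary measure at
most $C|A|/|G|=o(1)$. Therefore $\tau_{1}(G')\geq mnh/2$ as well. Since $\delta$
and $N$ depend only on $\epsilon$, the theorem follows by letting $n\to\infty$.
\end{proof}

\end{document}
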